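\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title{Level sets of multiple ergodic averages by coin tossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Liao and Ma used Riesz products to find the Hausdorff dimension of the
set of $\pm1$ sequences along which the products $x_kx_{2k}\cdots x_{\ell k}$
have a prescribed mean. We observe that an isometry of the symbolic space
turns these products into coordinates. The formula, including its two extreme
cases, then follows from the law of large numbers for coin tossing.
\end{abstract}

\maketitle

\section{Introduction}

Given a map $T$ and functions $f_1,\dots,f_\ell$, the averages over $k$ of
$f_1(T^kx)\cdots f_\ell(T^{\ell k}x)$ are called multiple ergodic averages.
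They go back to Furstenberg \cite{Furs}. Fan, Liao and Ma \cite{FLM} asked for
the Hausdorff dimension of their level sets, and settled the following model
case. Let $\D=\set{+1,-1}^{\mathbb{N}}$, where $\mathbb{N}=\set{1,2,\dots}$,
carry the metric
$$\rho(x,y)=2^{-\min\{k\ge1\,:\,x_k\ne y_k\}}.$$
Fix an integer $\ell\ge1$ and put
$$\xi_k(x)=x_kx_{2k}\cdots x_{\ell k},\qquad
B_\theta=\set{x\in\D:\ \lim_{m\to\infty}\frac1m\sum_{k=1}^m\xi_k(x)=\theta}.$$
The purpose of this note is a simpler proof of their main theorem.

\begin{theorem}[\cite{FLM}]\label{Main}
For all $\ell\ge1$ and all $\theta\in[-1,1]$,
$$\dim_H B_\theta=1-\frac1\ell+\frac1\ell H\Bigl(\frac{1+\theta}{2}\Bigr),$$
where $H(t)=-t\log_2t-(1-t)\log_2(1-t)$ and $0\log_20=0$.
\end{theorem}

The case $\ell=1$ is due to Besicovitch \cite{Bes} and Eggleston \cite{Egg};
we do not assume it. The proof in \cite{FLM}, which is also the one outlined
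in the survey \cite{Fan}, constructs the Riesz product
$P_\theta=\prod_k(1+\theta\xi_k)\,dx$ as a weak-$*$ limit by means of
Walsh--Fourier coefficients. It shows that $P_\theta(B_\theta)=1$ by Menshov's
theorem on orthogonal series and Kronecker's lemma, computes the local
dimension from a Taylor expansion, and ends with Billingsley's lemma. Later
work of Peres and Solomyak \cite{PS} and of Fan, Schmeling and Wu \cite{FSW}
treats more general functions of $(x_k,x_{2k})$, and so reaches the case
$\ell=2$, by considerably longer arguments.

Our proof rests on one remark: \emph{overwriting each digit $x_{\ell k}$ with
$\xi_k(x)$ is an isometry of $\D$}. After this substitution no multiple average
is left, only the frequency of a digit at the places $\ell,2\ell,3\ell,\dots$.
Of the tools listed above we keep only Billingsley's lemma, whose short proof
is recalled. The one result quoted without proof is the strong law of large
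numbers for independent tosses of a coin.

We also treat $\theta=\pm1$. For these values the Taylor series in \cite{FLM}
diverge and $B_\theta$ meets cylinders of $P_\theta$-measure zero, so the upper
bound does not follow from the computation made there. (Our comments on
\cite{FLM} refer to its arXiv version.)

The ingredients have precedents. Taking products of spins as new variables is
a classical device for Ising chains; see for example \cite{Tur}. The closest
observation we know is that of Carinci, Chazottes, Giardin\`a and Redig
\cite[Section 4]{CCGR}, who note, in a study of large deviations, that the
products $x_kx_{2k}$ are independent under the uniform measure. The way we
compute the dimension after the substitution is Billingsley's method for digit
frequencies \cite{Bi}. We have not found the reduction of Theorem \ref{Main} by
an isometry in the literature.

\section{A change of coordinates}

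Define $\Phi:\D\to\D$ by
$$\Phi(x)_n=\begin{cases}
\xi_k(x)&\text{if } n=\ell k,\\
x_n&\text{if }\ell\nmid n.
\end{cases}$$

\begin{lemma}\label{Isometry}
The map $\Phi$ is an isometry of $\D$ onto itself.
\end{lemma}

\begin{proof}
We have $\Phi(x)_n=\varepsilon_nx_n$, where the sign $\varepsilon_n$ depends
only on $x_1,\dots,x_{n-1}$: it is $x_kx_{2k}\cdots x_{(\ell-1)k}$ if
$n=\ell k$ (an empty product if $\ell=1$), and $1$ otherwise. So if $x$ and
$x'$ first differ at the place $n$, then $\Phi(x)$ and $\Phi(x')$ also first
differ at the place $n$. Given $y\in\D$, the recursion $x_n=\varepsilon_ny_n$
produces a point $x$ with $\Phi(x)=y$.
\end{proof}

Let $I_n(y)$ be the cylinder of sequences that begin with $y_1,\dots,y_n$. Its
diameter is $2^{-n-1}$. The next lemma is standard \cite{Bi}, and its proof is
included only for completeness.

\begin{lemma}[Billingsley]\label{Bill}
Let $\mu$ be a Borel probability measure on $\D$, let $A\subset\D$ be a Borel
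set and let $0\le s<\infty$. Suppose that
$$\lim_{n\to\infty}-\frac1n\log_2\mu(I_n(y))=s\quad\text{for every }y\in A.$$
Then $\dim_HA\le s$, with equality if $\mu(A)>0$.
\end{lemma}

\begin{proof}
Let $t>s$ and $N\ge1$. For each $y\in A$ select $I_n(y)$, where $n\ge N$ is
least such that $2^{-nt}\le\mu(I_n(y))$. The selected cylinders cover $A$, and
by minimality distinct ones are disjoint. Thus the $t$-th powers of their
diameters sum to at most $1$. As $N$ is arbitrary, $\dim_HA\le t$.

Let $\mu(A)>0$ and $0<t<s$. For some $N$, the set $A'$ of those $y\in A$ with
$\mu(I_n(y))\le2^{-nt}$ for all $n\ge N$ has positive measure. A set $U$ of
diameter $|U|\le2^{-N-1}$ that contains a point $y\in A'$ is either the null
set $\set{y}$, or lies in a cylinder $I_n(y)$ with $n\ge N$ and $2^{-n}=2|U|$.
In both cases its outer measure is at most $(2|U|)^t$. Hence
$\sum_i|U_i|^t\ge2^{-t}\mu(A')$ for every cover of $A'$ by such sets, and
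$\dim_HA\ge t$.
\end{proof}

\section{Proof of Theorem \ref{Main}}

Put $p=(1+\theta)/2$ and $j_m(y)=\#\set{k\le m:\ y_{\ell k}=+1}$. By Lemma
\ref{Isometry}, $B_\theta$ has the same dimension as
$$E=\Phi(B_\theta)=\set{y\in\D:\ \lim_{m\to\infty}\frac{j_m(y)}{m}=p}.$$

For $q\in[0,1]$, let $\mu_q$ be the law of a sequence of independent signs
$y_n$, where $y_n=+1$ with probability $q$ if $\ell\mid n$, and with
probability $1/2$ otherwise. With $m=\lfloor n/\ell\rfloor$ and $0^0=1$,
\begin{equation}\label{mass}
\mu_q(I_n(y))=2^{-(n-m)}\,q^{\,j_m(y)}(1-q)^{m-j_m(y)}.
\end{equation}
Hence, for $0<q<1$ and every $y\in E$,
\begin{equation}\label{local}
\lim_{n\to\infty}-\frac1n\log_2\mu_q(I_n(y))
=1-\frac1\ell-\frac{p\log_2q+(1-p)\log_2(1-q)}{\ell}=:d(q).
\end{equation}

If $|\theta|<1$, take $q=p$. The strong law of large numbers gives
$\mu_p(E)=1$, so by Lemma \ref{Bill},
$$\dim_HE=d(p)=1-\frac1\ell+\frac1\ell H(p).$$

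If $\theta=\pm1$, then $p\in\set{0,1}$ and $H(p)=0$. By \eqref{local} and
Lemma \ref{Bill}, $\dim_HE\le d(q)$ for all $0<q<1$, and $d(q)\to1-1/\ell$ as
$q\to p$. Conversely, $E$ contains the set
$F=\set{y:\ y_{\ell k}=\theta\text{ for all }k}$. We have $\mu_p(F)=1$ and
$\mu_p(I_n(y))=2^{-(n-m)}$ for $y\in F$, so Lemma \ref{Bill} gives
$\dim_HF=1-1/\ell$. Thus $\dim_HE=1-1/\ell$, and the theorem is proved. \qed

\medskip

We close by explaining why no orthogonal series are needed. By \eqref{mass},
$$\mu_p\bigl(\Phi(I_n(x))\bigr)
=2^{-n}\prod_{k=1}^{\lfloor n/\ell\rfloor}\bigl(1+\theta\xi_k(x)\bigr),$$
which is the mass that $P_\theta$ gives to $I_n(x)$. So the Riesz product is
the coin-tossing measure $\mu_p$ read in the original coordinates. In
particular, contrary to a remark in \cite[Section 2]{FLM}, the functions
$\xi_k$ are independent under $P_\theta$.

\end{document}
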